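\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sj}{\mathsf{j}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VE}{\on{VE}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Pair}{\on{Pair}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\id}{\on{id}}
\newcommand{\eps}{\epsilon}

\begin{document}
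\title{Van Est integration for simplicial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Lie groups and Lie groupoids, Meinrenken and Salazar obtained homotopy inverses of the van Est maps that are also right inverses on cochains. We construct such an inverse, by an explicit integral formula, for the localized complex of an arbitrary simplicial manifold, and for the global complex of a higher Lie groupoid whose horn maps have contractible fibers. We also prove a nonlinear version: every morphism between the higher Lie algebroids of two simplicial manifolds is the differential of a germ of a simplicial map, unique up to simplicial homotopy. In particular, the germ of a simplicial manifold along its units is determined up to isomorphism by its higher Lie algebroid.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The van Est map \cite{vE} differentiates smooth cochains on a Lie group to cochains on its Lie algebra. Weinstein-Xu \cite{WX} defined it for Lie groupoids $G\rightrightarrows M$, and Crainic \cite{Cr} determined its effect on cohomology. After localizing at the units it becomes a homotopy equivalence \cite{LM}, and Cabrera-M\u{a}rcu\c{t}-Salazar \cite{CMS} found an integration map $R_G$ satisfying $\VE_G\circ R_G=\id$ on cochains. Meinrenken-Salazar \cite{MS} derived this identity from the Perturbation Lemma, and proved a global version for a Lie group relative to a maximal compact subgroup; Salazar \cite{Sal} extended the latter to proper subgroupoids. Beyond groupoids, \v{S}evera \cite{Sev} associated a higher Lie algebroid to a higher Lie groupoid. For the development of this idea, see \cite{LRWZ} and the work of Dorsch discussed there, as well as \cite{Rog} for formal $\infty$-groups. Recently, Cabrera-del Hoyo \cite{CdH} constructed a van Est map for all simplicial manifolds, and proved that it is an isomorphism on cohomology in degrees $\le n$ for $n$-connected higher Lie groupoids. Related results are due to Angulo-Cueca \cite{AC} for strict Lie 2-groups, and to Nuiten \cite{Nui} for derived stacks.

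The purpose of this article is to extend the cochain-level theorem of \cite{MS} from groupoids to simplicial manifolds, and then from cochains to morphisms. We use the double complex of \cite{CdH}, together with a variant of the coordinates introduced there. Our main new ingredient is a system of contractions of the d\'ecalages of a simplicial manifold, which is compatible with the face maps and is affine on infinitesimal simplices. Let $X$ be a simplicial manifold, with $M=X_0$ and with higher Lie algebroid $\A=\Lie(X)$.\medskip

{\bf Van Est theory for simplicial manifolds.} To each $x\in X_n$ near $M$ we associate a morphism $\gamma(x)\colon T[1][0,1]^n\to \A$. Theorem \ref{th:main} states that
\[ R_X(\alpha)(x)=\int_{[0,1]^n}\gamma(x)^*\alpha\]
is a cochain map from the Chevalley-Eilenberg complex $\sC(\A)$ to the complex $\sC(X)_M$ of germs along $M$, and that
\begin{equation}\label{eq:main}
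\VE_X\circ R_X=\id,\qquad R_X\circ \VE_X-\id=\delta H+H\delta
\end{equation}
for an explicit operator $H$. No Kan condition, truncation or connectivity is assumed. The construction allows for coefficients and respects symmetries. For the nerve of a Lie groupoid it gives the integration map of \cite{CMS,MS}, and for the pair groupoid of $G/K$ it gives the relative integration map of \cite{MS}.\medskip

{\bf Van Est theory for higher Lie groupoids.} If $X$ is a higher Lie groupoid whose horn maps have contractible fibers, the operators $R_X$ and $H$ can be defined globally, and \eqref{eq:main} holds on $\sC(X)$ itself (Theorem \ref{th:global}). For this class, the isomorphism in cohomology from \cite{CdH} is thus induced by a deformation retraction of complexes.\medskip

{\bf Integration of morphisms.} A normalized $n$-cocycle on $X$ is a simplicial map to $K(\R,n)$. In Theorem \ref{th:lie2} we replace this target by an arbitrary simplicial manifold $Y$. We construct a right inverse to the differentiation map
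\[ \Lie\colon \{\text{germs along $M$ of simplicial maps }X\to Y\}\to \Hom(\Lie(X),\Lie(Y)),\]
and show that germs with the same differential are simplicially homotopic. This is a local form of Lie's second theorem. For Lie groupoids it is well known (see \cite{CMS}), and for derived stacks there are integration results up to equivalence \cite{Nui}. Here the maps are smooth and strictly simplicial, and have exactly the prescribed differential. It follows that $X$ and $Y$ have isomorphic germs if and only if $\Lie(X)\cong\Lie(Y)$ (Corollary \ref{cor:iso}).\medskip

Section \ref{sec:tubular} sets up the coordinates that are used throughout. The three topics are then treated in Sections \ref{sec:local}, \ref{sec:global} and \ref{sec:morphisms}.

\section{Tubular structures}\label{sec:tubular}
Manifolds are finite-dimensional, Hausdorff and second countable. The face and degeneracy maps of a simplicial manifold $X$ are denoted $\partial_i,\eps_j$. For $x\in X_n$ and a monotone map $\sigma\colon[m]\to[n]$, the corresponding $m$-simplex is $x_\sigma$. In particular, $x_T$ is the face spanned by $T\subseteq[n]$, and $x_i$ is the $i$-th vertex. We identify $M=X_0$ with the totally degenerate simplices in $X_n$. A germ of a simplicial map $X\to Y$ consists of germs $X_n\to Y_n$ along $M$, taking $M$ into $Y_0$ and commuting with faces and degeneracies.

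\subsection{Coordinates centered at a vertex}
For $m\ge1$, let $A_m\to M$ be the quotient of $TX_m|_M$ by the span of the images of the degeneracy maps. By a \emph{tubular structure} we mean a collection of germs along $M$,
\[ r_m^i\colon X_m\to A_m,\qquad m\ge 1,\ \ 0\le i\le m,\]
such that $r^i_m(x)$ lies in the fiber over $x_i$, is zero for degenerate $x$, and has the quotient map as its linearization along $M$. Given $c\in[n]$, the \emph{coordinates centered at $c$} of $x\in X_n$ are the vertex $x_c$ and the vectors
\[ r_T(x)=r^i_m(x_T),\qquad c\in T\subseteq[n],\ \ |T|=m+1\ge2,\]
where $i$ is the position of $c$ in $T$. If $\sigma(c')=c$, the coordinates of $x_\sigma$ centered at $c'$ are
\begin{equation}\label{eq:rule}
r_T(x_\sigma)=\begin{cases} r_{\sigma(T)}(x)&\text{if $\sigma|_T$ is injective},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $c=0$, the following is a version of the frame theorem of \cite{CdH}.

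\begin{lemma}\label{lem:tubular}
Every simplicial manifold has a tubular structure. The coordinates centered at any $c\in[n]$ define a germ of a diffeomorphism $X_n\to\bigoplus_T A_{|T|-1}$.
\end{lemma}
\begin{proof}
Using a tubular neighborhood of $M\subseteq X_m$ adapted to the retraction $x\mapsto x_i$, choose $\tilde r\colon X_m\to A_m$ covering this retraction, vanishing on $M$, and with the required linearization. For $U\subseteq[m]\setminus\{i\}$, let $\sigma_U\colon[m]\to[m]$ move the elements of $U$ one step towards $i$, and fix all others. This map is monotone. Put
\[ r_m^i(x)=\sum_U(-1)^{|U|}\,\tilde r(x_{\sigma_U}).\]
For $U\neq\emptyset$ the simplex $x_{\sigma_U}$ is degenerate, so these terms have zero linearization. If $x=\eps_jy$, let $l$ be whichever of $j,j+1$ is farther from $i$. Then the terms for $U\not\ni l$ and $U\cup\{l\}$ cancel, so $r^i_m(x)=0$.

For the second claim, let $W$ be the simplicial vector space tangent to $X$ at a point of $M$. By the Dold-Kan correspondence, $w\mapsto(T\mapsto[w_T])$ identifies $W_n$ with the space of chain maps from the normalized chain complex of $\Delta[n]$ to the quotient of $W$ by its degenerate part. The former complex has a basis consisting of the vertex $c$, the faces $T\ni c$ with $|T|\ge2$, and the boundaries of these faces. A chain map is therefore freely determined by its values on $c$ and on these $T$. So the coordinate map has invertible differential along $M$, and it restricts to the identity on $M$.
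\end{proof}

\subsection{The higher Lie algebroid}
A \emph{higher Lie algebroid}, or NQ-manifold, is a non-negatively graded manifold $\A$, with finitely many local coordinates in each degree, together with a differential $\d$ on its algebra of functions $\sC(\A)$. The degrees of the coordinates may be unbounded. For a manifold $U$, the functions on $T[1]U$ form the de Rham complex. By `points' we mean families parametrized by a supermanifold.

Let $\DD=\R^{0|1}$ be the odd line. The grading and the differential amount to a right action of the monoid of maps $u\colon\DD\to\DD$, $u(\eta)=e+\eta a$, through the formula
\begin{equation}\label{eq:action}
\alpha(\phi\cdot u)=a^q\big(\alpha(\phi)+e\,(\d\alpha)(\phi)\big),\qquad\alpha\in\sC^q(\A).
\end{equation}
Morphisms are the equivariant maps. Write $\Pair(U)$ for the simplicial object $k\mapsto U^{k+1}$. Following \v{S}evera \cite{Sev}, put
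\[ \A=\Lie(X)=\Hom(\Pair(\DD),X),\]
with the action by precomposition. For example, $\Lie(\Pair(U))=\Hom(\DD,U)=T[1]U$. We use the same symbol for a simplicial map and its differential when no confusion can arise.

It is known \cite{LRWZ,CdH} that $\A$ is an NQ-manifold. We need a relative version of this fact. For a possibly empty subcomplex $L\subseteq\Delta[p]$, let
\[ \A_L=\Hom(L\star\Pair(\DD),X),\]
where $\star$ is the join. A point of $\A_L$ is a family of simplices $\phi(S;\eta_0,\ldots,\eta_k)\in X_{|S|+k}$, compatible with omission and repetition of arguments. Here $S$ is a weakly increasing sequence spanning a simplex of $L$, and one of the two lists of arguments may be empty. For $L\ne\emptyset$ we only consider the germ of $\A_L$ along $M$. That is, the parameter space is a germ, at whose base point all the simplices lie in $M$. Morphisms of such germs are given by the pullbacks of the coordinates; each pullback is a germ along $M$, and no common domain is required.

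A function of odd variables that vanishes whenever one of them does is a multiple of their product. Applying this to the successive differences of $0,\eta_1,\ldots,\eta_k$, we may write
\begin{equation}\label{eq:b}
r^{|S|}_{|S|+k}\big(\phi(S;0,\eta_1,\ldots,\eta_k)\big)=\eta_k\cdots\eta_1\ b_{S,k}(\phi),
\end{equation}
where $b_{S,k}$ has degree $k$ and takes values in the fiber of $A_{|S|+k}$ at $\phi(\emptyset;0)$. It is zero if $S$ has a repeated entry.

\begin{lemma}\label{lem:coordinates}
The point $\phi(\emptyset;0)\in M$ and the $b_{S,k}$, for $S$ strictly increasing, $k\ge0$ and $|S|+k\ge1$, are a system of coordinates on $\A_L$.
\end{lemma}
\begin{proof}
Put $g(S;\eta_1,\ldots,\eta_k)=\phi(S;0,\eta_1,\ldots,\eta_k)$. The coordinates of this simplex centered at $|S|$ are $\phi(\emptyset;0)$ and the vectors
\[ \eta_{j_l}\cdots\eta_{j_1}\,b_{S',l},\]
for subsequences $S'$ of $S$ and $j_1<\cdots<j_l$. So the given data determine $g$, and hence $\phi=\partial_{|S|}g$. Conversely, for arbitrary data, define $g$ by these coordinates. By \eqref{eq:rule} and $\eta_j^2=0$, it is compatible with omission and repetition of arguments, and
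\[ g(S;0,\eta_1,\ldots,\eta_k)=\eps_{|S|}\,g(S;\eta_1,\ldots,\eta_k).\]
Thus $\phi=\partial_{|S|}g$ is a point of $\A_L$ with $\phi(S;0,\eta_1,\ldots,\eta_k)=g(S;\eta_1,\ldots,\eta_k)$.
\end{proof}

The proof shows that, for a smooth function $f$, the coefficients of $f(\phi(S;\eta_0,\ldots,\eta_k))$ with respect to the $\eta_j$ are smooth in the coordinates of degree zero and polynomial in the others. By \eqref{eq:b}, the coordinates are themselves coefficients of this type. Hence $\A_L$ has an NQ-structure, which is independent of the tubular structure and functorial in $X$ and $L$.

\section{Van Est theory for simplicial manifolds}\label{sec:local}
Let $\sC^n(X)=C^\infty(X_n)$, with differential $\delta=\sum_i(-1)^i\partial_i^*$. A cochain is \emph{normalized} if it vanishes on degenerate simplices. A subscript $M$ indicates germs along $M$.

\subsection{The van Est double complex}
For $p\ge-1$, let $E_pX$ be the d\'ecalage
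\[ (E_pX)_k=X_{p+1+k},\]
whose simplicial operators act on the last $k+1$ vertices. Thus $E_{-1}X=X$. The remaining operators are simplicial maps
\[ \partial_0,\ldots,\partial_p\colon E_pX\to E_{p-1}X,\qquad \eps_0,\ldots,\eps_{p-1}\colon E_{p-1}X\to E_pX.\]
For $p\ge0$, regarding $X_p$ as a constant simplicial manifold, we also have the projection $\kappa\colon E_pX\to X_p$, $y\mapsto y_{[p]}$, and its section $\nu\colon X_p\to E_pX$, which repeats the last vertex. Put $\A_p=\Lie(E_pX)$. This NQ-manifold has base $X_{p+1}$, and its germ along $M$ is $\A_{\Delta[p]}$. As in \cite{CdH}, consider
\[ \sD^{p,q}=\sC^q(\A_p),\qquad p,q\ge0,\]
with $\delta=\sum_i(-1)^i\partial_i^*$ and total differential $\d_{\rm tot}=\delta+(-1)^p\d$. The maps $\sj=\kappa^*$ and $\si=\partial_0^*$ are cochain maps
\[ \sC(X)\stackrel{\sj}{\longrightarrow}\Tot(\sD)\stackrel{\si}{\longleftarrow}\sC(\A),\]
with images in $\sD^{\bullet,0}$ and $\sD^{0,\bullet}$ respectively. All of this localizes at $M$.

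\subsection{Differentiation}
For $f\in\sC^n(X)$, define $\VE_X(f)\in\sC^n(\A)$ by
\[ f\big(\phi(0,\eta_1,\ldots,\eta_n)\big)=\eta_n\cdots\eta_1\,\VE_X(f)(\phi)+\ldots,\]
where the dots stand for terms of lower order in the $\eta_j$. This depends only on the germ of $f$ along $M$, and is natural for simplicial maps. For the nerve of a groupoid, the variable $\eta_j$ moves the $j$-th vertex, and $\VE_X$ is the Weinstein-Xu map \cite[Theorem 4.4]{MS}. On normalized cochains, it is the map of \cite{CdH} expressed in \v{S}evera's model.

\begin{lemma}\label{lem:ve}
$\VE_X\circ\,\delta=\d\circ\VE_X$.
\end{lemma}
\begin{proof}
In $(\delta f)(\phi(0,\eta_1,\ldots,\eta_{n+1}))$, only the term $f(\phi(\eta_1,\ldots,\eta_{n+1}))$ involves all variables. It equals $f(\phi'(0,\eta_2-\eta_1,\ldots,\eta_{n+1}-\eta_1))$, where $\phi'$ is the translate of $\phi$ by $\eta_1$. In the expansion with respect to these differences, only the top term involves all of $\eta_2,\ldots,\eta_{n+1}$. By \eqref{eq:action}, this term is
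\[ (\eta_{n+1}-\eta_1)\cdots(\eta_2-\eta_1)\big(\VE_X(f)+\eta_1\,\d\VE_X(f)\big)(\phi).\]
Its coefficient of $\eta_{n+1}\cdots\eta_1$ is $\d\VE_X(f)(\phi)$.
\end{proof}

For $-1\le p<m$, a cochain $f\in\sC^m(X)$ is also an $(m-p-1)$-cochain on $E_pX$. Let $\VE_pf\in\sC^{m-p-1}(\A_p)$ be its image under $\VE_{E_pX}$, and put
\[ Kf=\sum_{p=0}^{m-1}(-1)^p\VE_pf\in\Tot^{m-1}(\sD).\]
The next lemma is a form of \cite[Remark 4.1.5]{CdH}.

\begin{lemma}\label{lem:K}
$\d_{\rm tot}K+K\delta=\si\circ\VE_X-\,\sj$.
\end{lemma}
\begin{proof}
Split $\delta f$ into the terms with $i\le p$ and those with $i>p$. Naturality and Lemma \ref{lem:ve} give
\[ \VE_p(\delta f)=\delta\VE_{p-1}f+(-1)^{p+1}\d\VE_pf,\qquad 0\le p\le m,\]
where $\delta\VE_{-1}f$ stands for $\si\VE_Xf$, and $\d\VE_mf$ stands for $\sj f$. Multiply by $(-1)^p$ and sum over $p$.
\end{proof}

\subsection{Integration}
\subsubsection{Contractions}
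A \emph{contraction} of $X$ is a sequence of simplicial maps
\[ \lambda^{(p)}\colon\Pair(\R)\times E_pX\to E_pX,\qquad(t,y)\mapsto\lambda^{(p)}_t(y),\qquad p\ge0,\]
where $t=(t_0,\ldots,t_k)$, with the following properties.
\begin{enumerate}
\item[(C1)] $\lambda^{(p)}_{(1,\ldots,1)}=\id$, \ $\lambda^{(p)}_{(0,\ldots,0)}=\nu\kappa$, \ and $\kappa\lambda_t^{(p)}=\kappa$.
\item[(C2)] $\partial_i\lambda_t^{(p)}=\lambda_t^{(p-1)}\partial_i$ for $i<p$.
\item[(C3)] For all points $\phi$ of $\A$ and $\theta_i,\eta_j$ of $\DD$,
\[ \lambda_t^{(p)}\phi(\theta_0,\ldots,\theta_p,\eta_0,\ldots,\eta_k)=\phi(\theta_0,\ldots,\theta_p,\eta'_0,\ldots,\eta'_k),\]
where $\eta_j'=\theta_p+t_j(\eta_j-\theta_p)$.
\end{enumerate}
A \emph{local contraction} is defined in the same way, using germs along $\R^{k+1}\times M$. Note that nothing is required of the face $\partial_p$.

\begin{lemma}\label{lem:contraction}
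A tubular structure determines a local contraction, with the additional property
\begin{enumerate}
\item[(C4)] $\lambda_t^{(p)}\eps_j=\eps_j\lambda_t^{(p-1)}$ for $j<p$, \ and $\lambda^{(p)}_t\lambda^{(p)}_{t'}=\lambda^{(p)}_{tt'}$ (componentwise product).
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in\R^{n+1}$, let $\Lambda^c_w\colon X_n\to X_n$ be given in the coordinates centered at $c$ by multiplying $r_T$ with $\prod_{j\in T}w_j$. By \eqref{eq:rule},
\[ (\Lambda^c_wx)_\sigma=\Lambda^{c'}_{w\circ\sigma}(x_\sigma)\qquad\text{if }\sigma(c')=c.\]
Put $\lambda^{(p)}_t=\Lambda^p_{(1,\ldots,1,t_0,\ldots,t_k)}$. The displayed identity shows that $\lambda^{(p)}$ is simplicial, and that it commutes with $\partial_i,\eps_j$ for $i,j<p$. Multiplicativity in $t$ is clear. For $t=0$, the coordinates with $T\subseteq[p]$ are kept and the others are set to zero; by \eqref{eq:rule} this is $\nu\kappa$. This proves (C1), (C2) and (C4).

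For (C3), regard $r_T(\phi(\theta_0,\ldots,\theta_n))$, with center $p$, as a function of $\theta_p$ and of the successive differences of the $\theta_j$, $j\in T$. It vanishes when any of these differences does. Their product is $\pm\prod_{j\in T\setminus\{p\}}(\theta_j-\theta_p)$, so the coordinate is this product times a function of $\phi$ and $\theta_p$. Rescaling the differences $\theta_j-\theta_p$ for $j>p$ therefore has the same effect as $\lambda^{(p)}_t$.
\end{proof}

\subsubsection{The cubes}
Fix a contraction, or a local contraction. In the second case, everything below is understood in the sense of germs along $M$. For $x\in X_n$, define simplicial maps $\Gamma_p(x)\colon\Pair(\R^{n-p})\to E_pX$, $0\le p\le n$, by descending recursion:
\begin{equation}\label{eq:Gamma}
\Gamma_n(x)=\nu(x),\qquad\Gamma_p(x)=\lambda^{(p)}\circ\big(\id_{\Pair(\R)}\times\,\partial_{p+1}\Gamma_{p+1}(x)\big).
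\end{equation}
They depend smoothly on $x$, and $\kappa\Gamma_p(x)=x_{[p]}$ by (C1). The coordinates on $\R^{n-p}$ are called $t_{p+1},\ldots,t_n$, and give its orientation in this order. We will abbreviate the recursion as $\Gamma_p=\lambda^{(p)}\partial_{p+1}\Gamma_{p+1}$.

\begin{lemma}\label{lem:faces}
Up to an order preserving relabeling of the variables:
\begin{enumerate}
\item[(a)] $\partial_i\Gamma_p(x)=\Gamma_{p-1}(\partial_ix)$ for $i<p$.
\item[(b)] $\Gamma_p(x)|_{t_{p+1}=1}=\partial_{p+1}\Gamma_{p+1}(x)$ for $p<n$.
\item[(c)] $\Gamma_p(x)|_{t_{j+1}=1}=\Gamma_p(\partial_jx)$ for $p<j<n$.
\item[(d)] $\Gamma_p(x)|_{t_j=0}$ is independent of $t_n$ for $p<j<n$, and equals $\Gamma_p(\partial_nx)$ for $p<j=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear for $p=n$. It follows for smaller $p$ by induction, since (C2) gives
\[ \partial_i\lambda^{(p)}\partial_{p+1}\Gamma_{p+1}(x)=\lambda^{(p-1)}\partial_p\partial_i\Gamma_{p+1}(x)=\lambda^{(p-1)}\partial_p\Gamma_p(\partial_ix).\]
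Part (b) is immediate from (C1). By the recursion, it suffices to prove (c) and (d) for $p=j-1$. Using (b), then $\partial_j\partial_{j+1}=\partial_j\partial_j$, and then (a), we find
\[ \Gamma_{j-1}(x)|_{t_{j+1}=1}=\lambda^{(j-1)}\partial_j\partial_j\Gamma_{j+1}(x)=\lambda^{(j-1)}\partial_j\Gamma_j(\partial_jx)=\Gamma_{j-1}(\partial_jx).\]
Finally, $\Gamma_{j-1}(x)|_{t_j=0}=\nu(x_{[j-1]})$ by (C1), which gives (d).
\end{proof}

Differentiating $\Gamma_p(x)$, we obtain a morphism $T[1]\R^{n-p}\to\A_p$. Define $J\colon\Tot(\sD)\to\sC(X)$ by
\[ (J\beta)(x)=\int_{[0,1]^q}\Gamma_p(x)^*\beta,\qquad\beta\in\sD^{p,q},\ \ x\in X_{p+q}.\]

\begin{proposition}\label{prop:J}
$J$ is a cochain map, and $J\circ\sj=\id$.
\end{proposition}
\begin{proof}
The second claim is the identity $\kappa\nu=\id$. Let $\beta\in\sD^{p,q}$ and $x\in X_n$, where $n=p+q+1$. By Stokes' theorem, $(J\d\beta)(x)$ is the sum of the integrals of $\Gamma_p(x)^*\beta$ over the faces of the cube. The face $t_j=1$ carries the sign $(-1)^{j-p-1}$, and $t_j=0$ carries the opposite sign. Lemma \ref{lem:faces}(b),(c),(d) gives
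\[ J\d\beta=J\partial_{p+1}^*\beta+\sum_{j=p+1}^n(-1)^{j-p}\,\partial_j^*J\beta.\]
On the other hand, part (a) gives
\[ J\delta\beta=\sum_{i=0}^p(-1)^i\,\partial_i^*J\beta+(-1)^{p+1}J\partial_{p+1}^*\beta.\]
Hence $J\delta\beta+(-1)^pJ\d\beta=\delta J\beta$.
\end{proof}

\subsubsection{The integration map}
Put $R_X=J\circ\si$ and $H=J\circ K$. With $\gamma(x)=\partial_0\Gamma_0(x)$, we thus have
\begin{align}
R_X(\alpha)(x)&=\int_{[0,1]^n}\gamma(x)^*\alpha,\label{eq:R}\\
(Hf)(x)&=\sum_{p=0}^n(-1)^p\int_{[0,1]^{n-p}}\Gamma_p(x)^*\VE_pf,\label{eq:H}
\end{align}
for $x\in X_n$, $\alpha\in\sC^n(\A)$ and $f\in\sC^{n+1}(X)$.

\begin{proposition}\label{prop:right}
$\VE_X\circ R_X=\id$ on $\sC(\A)$.
\end{proposition}
\begin{proof}
We evaluate \eqref{eq:R} at $x=\phi(\theta_0,\ldots,\theta_n)$, with $\theta_0=0$. By (C3) and descending induction, $\Gamma_p(x)$ takes $(v_0,\ldots,v_k)$ to
\[ \phi\big(\theta_0,\ldots,\theta_p,c_p(v_0),\ldots,c_p(v_k)\big),\]
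where $c_p\colon\R^{n-p}\to\DD$ is given by $c_n=\theta_n$ and $c_p=\theta_p+t_{p+1}(c_{p+1}-\theta_p)$. So $\gamma(x)=\phi\circ\Pair(c)$, with
\[ c=c_0=\sum_{i=1}^ny_i\tau_i,\qquad y_i=t_1\cdots t_i,\quad\tau_i=\theta_i-\theta_{i-1}.\]
The differential of $\gamma(x)$ takes a point of $T[1]\R^n$ to $\phi\cdot u$, where $u(\eta)=c+\eta\,\d c$ and $\d c=\sum_i\d y_i\,\tau_i$. By \eqref{eq:action},
\[ \gamma(x)^*\alpha=(\d c)^n\big(\alpha(\phi)+c\,(\d\alpha)(\phi)\big).\]
The elements $\d y_i\,\tau_i$ are even and have square zero. Hence
\[ (\d c)^n=n!\ \d y_1\cdots\d y_n\ \tau_n\cdots\tau_1,\qquad(\d c)^n\,c=0.\]
Moreover $\tau_n\cdots\tau_1=\theta_n\cdots\theta_1$, and the integral of $\d y_1\cdots\d y_n$ over the cube is $1/n!$. We conclude that $R_X(\alpha)(\phi(0,\theta_1,\ldots,\theta_n))=\theta_n\cdots\theta_1\,\alpha(\phi)$.
\end{proof}

Putting these results together, we arrive at our first main theorem.

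\begin{theorem}[Van Est theorem for simplicial manifolds]\label{th:main}
For every simplicial manifold $X$, the differentiation map
\[ \VE_X\colon\sC^\bullet(X)_M\to\sC^\bullet(\A)\]
is a homotopy equivalence. For any local contraction, the map $R_X$ in \eqref{eq:R} is a cochain map, and
\[ \VE_X\circ R_X=\id,\qquad R_X\circ\VE_X-\id=\delta H+H\delta,\]
with $H$ given by \eqref{eq:H}. For a globally defined contraction, the same holds with $\sC(X)$ in place of $\sC(X)_M$. If {\rm(C4)} holds, as it does for the contraction of a tubular structure, then $R_X$ takes values in the normalized subcomplex and $H$ preserves this subcomplex.
\end{theorem}
\begin{proof}
Local contractions exist by Lemmas \ref{lem:tubular} and \ref{lem:contraction}. By Proposition \ref{prop:J}, $R_X$ is a cochain map, and applying $J$ to Lemma \ref{lem:K} gives the homotopy formula. The other identity is Proposition \ref{prop:right}.

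Assume (C4), and let $x\in X_n$. Descending induction gives $\Gamma_p(\eps_jx)=\eps_j\Gamma_{p-1}(x)$ for $p>j$, and therefore $\Gamma_j(\eps_jx)=\lambda^{(j)}\Gamma_j(x)$. By multiplicativity, this map is constant if $j=n$, and depends on $t_{j+1},t_{j+2}$ only through their product if $j<n$. So for $p\le j$, the map $\Gamma_p(\eps_jx)$ factors through the pair groupoid of a manifold of smaller dimension, and the corresponding integrals in \eqref{eq:R} and \eqref{eq:H} vanish. For $p>j$ and $f$ normalized, the integral in \eqref{eq:H} vanishes because $\eps_j^*\VE_pf=\VE_{p-1}\eps_j^*f=0$.
\end{proof}

\subsection{Symmetries and coefficients}\label{subsec:coeff}
The operators $\VE_X,R_X,H$ commute with all automorphisms of $X$ that preserve the contraction. Theorem \ref{th:main} therefore restricts to the invariant subcomplexes for any group of such automorphisms.

Coefficients can be included by the homogeneity argument of \cite{CD}. A representation of $X$ is a vector bundle $V\to M$ with a smooth family of isomorphisms $V_{x_1}\to V_{x_0}$, $x\in X_1$, satisfying the cocycle condition on $X_2$. Let $X\ltimes V^*$ be the simplicial manifold of simplices of $X$ equipped with compatible covectors at their vertices. Any one of these covectors determines the others. The fiberwise linear functions on $X\ltimes V^*$ and on $\Lie(X\ltimes V^*)=\A\times_MV^*$ form the complexes $\sC(X,V)$ and $\sC(\A,V)$. Lift $\lambda^{(p)}$ to $X\ltimes V^*$ by keeping the covector at the vertex $p$ fixed. The lift is defined on entire fibers and commutes with scalar multiplication. It inherits each of (C1)--(C4), since these can be checked on the image in $X$ and on that covector. Hence Theorem \ref{th:main} holds with coefficients in $V$.

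\begin{example}
For the nerve of a Lie groupoid, $A_m=0$ for $m\ge2$, and $r_1^0$ defines a scalar multiplication $\lambda_t$ on the target fibers. The recursion \eqref{eq:Gamma} gives $\gamma(g_1,\ldots,g_n)(v,v')=g(v)^{-1}g(v')$, where
\[ g(t_1,\ldots,t_n)=\lambda_{t_1}\big(g_1\lambda_{t_2}(g_2\cdots\lambda_{t_n}(g_n)\cdots)\big).\]
We recover \cite[Proposition 4.7 and Theorem 4.8]{MS}.
\end{example}

\begin{example}
Let $G$ be a Lie group with finitely many components, and $K$ a maximal compact subgroup. There is a $K$-equivariant diffeomorphism $\mathfrak g/\mathfrak k\to G/K$ taking $0$ to $eK$ \cite[Chapter XV]{Ho}. Its translates define a scalar multiplication $\lambda^x_t$ centered at each $x\in G/K$, and
\[ \lambda^{(p)}_t(x_0,\ldots,x_p,y_0,\ldots,y_k)=\big(x_0,\ldots,x_p,\lambda^{x_p}_{t_0}(y_0),\ldots,\lambda^{x_p}_{t_k}(y_k)\big)\]
is a global $G$-invariant contraction of $X=\Pair(G/K)$. The $G$-invariant part of $\sC(\A)=\Omega(G/K)$ is the relative Lie algebra complex. The $G$-invariant part of $\sC^n(X)$ consists of the $K^{n+1}$-invariant group cochains, and averaging is a homotopy equivalence from $\sC(G)$ onto this subcomplex \cite{Sal}. Theorem \ref{th:main} thus gives \cite[Theorem 3.6]{MS}, for this choice of diffeomorphism.
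\end{example}

\section{Van Est theory for higher Lie groupoids}\label{sec:global}
A simplicial manifold $X$ is a \emph{higher Lie groupoid} if the horn maps $X_n\to\Lambda^n_jX$, $x\mapsto(\partial_ix)_{i\ne j}$, are surjective submersions for all $n\ge1$ and all $j$. To globalize a local contraction, we use the theorem of Meigniez \cite{Mei} that a surjective submersion with contractible fibers is a Serre fibration. By obstruction theory and smooth approximation, a smooth section of such a submersion, defined near a closed set, agrees near that set with a global smooth section.

\begin{proposition}\label{prop:global}
Let $X$ be a higher Lie groupoid whose horn maps have contractible fibers. Then every local contraction of $X$ is the germ of a global contraction.
\end{proposition}
\begin{proof}
We construct the component $\lambda\colon Z_k\to X_n$ of $\lambda^{(p)}$, where $Z=\Pair(\R)\times E_pX$ and $n=p+1+k$, by induction on $p$ and then on $k$. Property (C3) only depends on the germ along $\R^{k+1}\times M$, so it will be automatic. The other requirements are of two kinds.

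First, the faces $\partial_i\lambda$ are prescribed for all $i\neq p$. For $i<p$ this is (C2). For $i>p$ it is the condition that $\lambda^{(p)}$ be simplicial if $k>0$, and the condition $\kappa\lambda=\kappa$ if $k=0$. By the induction hypothesis and the simplicial identities, these faces form a smooth map $h\colon Z_k\to\Lambda^n_pX$. So $\lambda$ has to be a section of
\[ P=Z_k\times_{\Lambda^n_pX}X_n\to Z_k,\]
which is a surjective submersion with contractible fibers.

Second, $\lambda$ itself is prescribed on a closed set $C\subseteq Z_k$. This set is the union of the degenerate simplices of $Z$, the sets $t=(0,\ldots,0)$ and $t=(1,\ldots,1)$, and a small closed neighborhood of $\R^{k+1}\times M$, on which we use the local contraction. By the induction hypothesis, these prescriptions agree on overlaps and lift $h$, provided the neighborhood is small enough. It remains to extend them to a smooth section of $P$ near $C$.

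Embed $X_n$ in a vector space $W$. We first extend to a smooth map $F\colon Z_k\to W$. Write $\partial'_j,\eps'_j$ for the operators of $Z$, and let $g_j\colon Z_{k-1}\to W$ be the prescribed value of $\lambda\eps'_j$. Thus $g_j\eps'_i=g_i\eps'_{j-1}$ for $i<j$. Starting with $F=0$, make the replacements
\[ F\ \leadsto\ F+(g_j-F\eps'_j)\,\partial'_{j+1},\qquad j=0,\ldots,k-1,\]
in this order. The $j$-th step achieves $F\eps'_j=g_j$. It preserves $F\eps'_i=g_i$ for $i<j$, because
\[ (g_j-F\eps'_j)\,\partial'_{j+1}\eps'_i=(g_i-F\eps'_i)\,\eps'_{j-1}\partial'_j=0.\]
For $e=0,1$, let $w_e(y)$ be the prescribed value at $(e,\ldots,e,y)$ minus the value of $F$ there. It vanishes if $y$ is degenerate in $E_pX$. Adding $(1-t_0)w_0(y)+t_0w_1(y)$ to $F$ therefore corrects the values on these two sets, without changing those on degenerate simplices. Finally, interpolate between $F$ and the local contraction by a cutoff function. The resulting $F$ has the prescribed values on all of $C$.

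Since $P\subseteq Z_k\times W$ submerses onto $Z_k$, its fiberwise normal bundle gives a neighborhood retraction onto $P$ that commutes with the projection to $Z_k$. Applying it to the graph of $F$, we obtain the required section near $C$.
\end{proof}

Theorem \ref{th:main} and Section \ref{subsec:coeff} now give the following result.

\begin{theorem}[Van Est theorem for higher Lie groupoids]\label{th:global}
Let $X$ be a higher Lie groupoid whose horn maps have contractible fibers, and let $V$ be a representation of $X$. Then
\[ \VE_X\colon\sC^\bullet(X,V)\to\sC^\bullet(\A,V)\]
is a homotopy equivalence. Formula \eqref{eq:R} defines a homotopy inverse which is a right inverse on cochains, and \eqref{eq:H} defines the homotopy.
\end{theorem}

\begin{example}
The hypothesis holds for the nerve of any Lie groupoid with contractible target fibers. It also holds for the classifying simplicial manifold of a crossed module $G_1\to G_0$ of contractible Lie groups, where the fibers of the horn maps are $G_0$ for $n=1$, $G_1$ for $n=2$, and points for $n>2$.
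\end{example}

\section{Integration of morphisms}\label{sec:morphisms}
Let $X,Y$ be simplicial manifolds with tubular structures. Put $N=Y_0$ and $\B=\Lie(Y)$, and let $\lambda$ be the local contraction of $X$ from Lemma \ref{lem:contraction}. In this section, $\A_p$ and $\B_p=\Lie(E_pY)$ denote the germs along $M$ and $N$. Given a morphism $\psi\colon\A\to\B$, we will lift it to morphisms $\A_p\to\B_p$, and then descend to maps $X_p\to Y_p$.

\subsection{Horizontal lifts}
Write $\B_{\partial p}=\B_{\partial\Delta[p]}$ for $p\ge0$. A morphism to $\B_{\partial p}$ is a family of morphisms $h^0,\ldots,h^p$ to $\B_{p-1}$ with $\partial_ih^j=\partial_{j-1}h^i$ for $i<j$. By Lemma \ref{lem:coordinates}, after trivializing the vector bundles locally, the restriction map $\B_p\to\B_{\partial p}$ is a coordinate projection
\[ (z,b)\mapsto z.\]
Here $b$ runs over the components of the $b_{[p],k}$, $k\ge0$. The differentials $\d z$ depend only on the coordinates $z$.

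Let $I=[0,1]$, and let $\N$ be a germ of an NQ-manifold along a submanifold $M'$ of its base. We allow $\N$ to have odd coordinates of degree zero as well, with $\d$ an odd derivation of degree one. A \emph{homotopy} is a morphism $F\colon T[1]I\times\N\to\B_L$ whose restriction to $T[1]I\times M'$ factors through a map $M'\to N$. Write
\[ F^*f=F_tf+\d t\ \xi_tf.\]
Then $F_t$ is an algebra morphism, and $\xi_t$ is a derivation along $F_t$ of degree $-1$. We call a homotopy in $\B_p$ \emph{horizontal} if
\[ F_0\,b=0,\qquad\xi_t\,b=0\]
for all $b$ and $t$. This does not depend on the trivializations, since $\xi_t$ vanishes in degree zero. The proof of the next lemma uses the familiar description of homotopies by differential equations; compare \cite{SS}.

\begin{lemma}\label{lem:lift}
A homotopy $h$ in $\B_{\partial p}$ has at most one horizontal lift to $\B_p$. Such a lift exists if $h_0$ annihilates all functions of positive degree.
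\end{lemma}
\begin{proof}
For a lift $F$, the functions $F_tz$ and $\xi_tz$ are given by $h$. If $F$ is horizontal, the $\d t$-component of $\d F^*b=F^*\d b$ reads
\begin{equation}\label{eq:ode}
\frac{\partial}{\partial t}F_tb=\sum_z(\xi_tz)\ F_t\Big(\frac{\partial(\d b)}{\partial z}\Big),\qquad F_0b=0.
\end{equation}
Only coordinates $z$ of positive degree contribute. If $b$ has degree $k$, the functions $\partial(\d b)/\partial z$ that occur thus have degree at most $k$. For $k=0$, \eqref{eq:ode} is a finite system of ordinary differential equations with parameters. Its right hand side vanishes along $M'$, because the $\xi_tz$ do, so its solution exists on a neighborhood of $I\times M'$. For $k>0$, once the lower degrees are known, it is an inhomogeneous linear system for the finitely many coefficients of the $F_tb$ of degree $k$. Hence \eqref{eq:ode} has a unique solution. This proves uniqueness.

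For existence, define a map of graded manifolds $F$ by this solution and by $\xi_tb=0$. We must show that $\E=\d\circ F^*-F^*\circ\d$ vanishes. It is a derivation along $F^*$, with $\E z=0$ and $\d\circ\E=-\E\circ\d$. By \eqref{eq:ode}, $\E b$ has no $\d t$-component. It vanishes at $t=0$, since $F_0b=0$ and $F_0$ annihilates functions of positive degree. The $\d t$-component of $\d\E b=-\E\d b$ gives
\[ \frac{\partial}{\partial t}\E b=\sum_{b'}\pm(\E b')\ \xi_t\Big(\frac{\partial(\d b)}{\partial b'}\Big).\]
Here only $b'$ with $\deg b'\le\deg b$ contribute. So the $\E b$ up to any given degree solve a finite homogeneous linear system with zero initial values, and $\E=0$. By uniqueness, the lifts obtained in different local trivializations agree.
\end{proof}

\subsection{Integration}
Let $\psi\colon\A\to\B$ be a morphism, and $\Sigma$ a simplicial set. A \emph{$\Sigma$-system over $\psi$} is a family of morphisms $\psi^\sigma\colon\A_p\to\B_p$, indexed by $\sigma\in\Sigma_p$, $p\ge0$, such that
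\begin{equation}\label{eq:system}
\partial_i\psi^\sigma=\psi^{\partial_i\sigma}\partial_i,\qquad\eps_j\psi^\sigma=\psi^{\eps_j\sigma}\eps_j,\qquad 0\le i,j\le p.
\end{equation}
For $p=0$, the symbol $\psi^{\partial_0\sigma}$ means $\psi$.

A system descends to the simplicial manifolds, as follows. The pullback of a function on $Y_p$ under $\kappa\psi^\sigma\lambda^{(p)}\colon T[1]I\times\A_p\to Y_p$ is closed of degree zero, and hence independent of $t$. By (C1),
\begin{equation}\label{eq:descend}
\kappa\psi^\sigma=\Psi^\sigma\kappa,\qquad\text{where }\Psi^\sigma=\kappa\psi^\sigma\nu\colon X_p\to Y_p.
\end{equation}
Since $\kappa$ commutes with the operators in \eqref{eq:system} and has a right inverse, the $\Psi^\sigma$ satisfy the same relations. They thus define a germ of a simplicial map $X\times\Sigma\to Y$. Each $\Psi^\sigma$ restricts on $M$ to the base map of $\psi$. Conversely, a germ $\Psi\colon X\to Y$ defines a $\Delta[0]$-system $\Lie(E_p\Psi)$ over $\Lie(\Psi)$, which descends to $\Psi$.

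\begin{proposition}\label{prop:extend}
For any simplicial subset $\Sigma'\subseteq\Sigma$, every $\Sigma'$-system over $\psi$ extends to a $\Sigma$-system.
\end{proposition}
\begin{proof}
Suppose the extension has been defined in dimensions below $p$, satisfying those relations \eqref{eq:system} that only involve these dimensions. For $\sigma\in\Sigma_p\setminus\Sigma'_p$, the morphisms
\[ h^i=\psi^{\partial_i\sigma}\,\partial_i\,\lambda^{(p)}\colon T[1]I\times\A_p\to\B_{p-1},\qquad 0\le i\le p,\]
form a homotopy $h$ in $\B_{\partial p}$. At $t=0$ it factors through the manifold $X_p$, so $h_0$ annihilates functions of positive degree. Let $F$ be its horizontal lift, and define $\psi^\sigma$ as the restriction of $F$ to $t=1$. The relations for the face maps hold by (C1).

Suppose $\sigma=\eps_j\tau$. We must show that $\psi^\sigma\eps_j=\eps_j\psi^\tau$. (For $\sigma\in\Sigma'$ we have $\tau\in\Sigma'$, and this holds by assumption.) Consider the homotopies
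\[ F\circ(\id\times\eps_j),\quad\eps_j\psi^\tau\lambda^{(p-1)}\colon\ T[1]I\times\A_{p-1}\to\B_p.\]
The first is horizontal because $F$ is. The second is horizontal because $\eps_j^*b=0$, by \eqref{eq:b} and the vanishing of the tubular structure on degenerate simplices. They have the same faces, since (C4) and the induction hypothesis give
\[ \psi^{\partial_i\sigma}\partial_i\lambda^{(p)}\eps_j=\psi^{\partial_i\eps_j\tau}\partial_i\eps_j\lambda^{(p-1)}=\partial_i\eps_j\psi^\tau\lambda^{(p-1)}.\]
By Lemma \ref{lem:lift} the two homotopies coincide. Now set $t=1$.
\end{proof}

This construction involves no choices beyond the tubular structures. For $\Sigma'=\emptyset$ and $\Sigma=\Delta[0]$, it produces morphisms $\psi_p\colon\A_p\to\B_p$, and hence a germ of a simplicial map
\[ R(\psi)\colon X\to Y.\]

\begin{proposition}\label{prop:lie}
$\Lie(R(\psi))=\psi$.
\end{proposition}
\begin{proof}
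Let $\phi$ be a point of $\A$ and $\theta=(\theta_0,\ldots,\theta_p)$ a point of $\DD^{p+1}$, both parametrized by a germ $\mathcal S$ of a supermanifold. Regard $\mathcal S$ as concentrated in degree zero, and put $\N=\mathcal S\times T[1]\DD$. The simplicial map
\[ \mathcal S\times\Pair(\DD)\to E_pX,\qquad(\eta_0,\ldots,\eta_k)\mapsto\phi(\theta_0,\ldots,\theta_p,\eta_0,\ldots,\eta_k)\]
differentiates to a morphism $e_p(\phi,\theta)\colon\N\to\A_p$. Composing with $\partial_i$ has the effect of omitting $\theta_i$. We use the same notation for $Y$, and claim that
\begin{equation}\label{eq:claim}
\psi_p\circ e_p(\phi,\theta)=e_p(\psi(\phi),\theta).
\end{equation}
For $p=-1$, with $\psi_{-1}=\psi$, this is the equivariance $\psi(\phi\cdot u)=\psi(\phi)\cdot u$. Let $p\ge0$, and assume the claim for $p-1$.

Let $\mu\colon T[1]I\times\N\to\N$ be induced by $(t,\eta)\mapsto\theta_p+t(\eta-\theta_p)$. By (C3),
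\[ \lambda^{(p)}\circ(\id\times e_p(\phi,\theta))=e_p(\phi,\theta)\circ\mu.\]
Let $F$ be the horizontal homotopy defining $\psi_p$. The induction hypothesis shows that the horizontal homotopy $F\circ(\id\times e_p(\phi,\theta))$ has the same faces as
\[ F'=e_p(\psi(\phi),\theta)\circ\mu.\]
By Lemma \ref{lem:lift}, the claim will follow at $t=1$ once we know that $F'$ is horizontal.

In a local trivialization, the vector $r^{p+1}_{p+1+k}\big(\psi(\phi)(\theta_0,\ldots,\theta_p,\eta_0,\ldots,\eta_k)\big)$ vanishes whenever two consecutive arguments agree. It is therefore of the form
\[ (\eta_k-\eta_{k-1})\cdots(\eta_1-\eta_0)(\eta_0-\theta_p)\ w_k,\]
where $w_k$ is a function on $\mathcal S$. Let $c,\d c$ be the coordinates on $T[1]\DD$, so that its points are the maps $\eta\mapsto c+\eta\,\d c$, and put $\zeta=c-\theta_p$. Then $\zeta$ is odd and $\d\zeta=\d c$ is even. Comparing with \eqref{eq:b}, we get
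\[ e_p(\psi(\phi),\theta)^*\,b_{[p],k}=(\d\zeta)^k\,\zeta\ w_k.\]
Since $\mu^*\zeta=t\zeta$ and $\zeta^2=0$, it follows that
\[ (F')^*\,b_{[p],k}=(\d t\,\zeta+t\,\d\zeta)^k\ t\zeta\ w_k=t^{k+1}(\d\zeta)^k\,\zeta\ w_k.\]
This has no $\d t$-component and vanishes at $t=0$. So $F'$ is horizontal, and \eqref{eq:claim} is proved.

Applying $\kappa$ to \eqref{eq:claim} and using \eqref{eq:descend}, we obtain
\[ R(\psi)\big(\phi(\theta_0,\ldots,\theta_p)\big)=\psi(\phi)(\theta_0,\ldots,\theta_p)\]
for all $p\geq 0$. That is, $R(\psi)\circ\phi=\psi(\phi)$.
\end{proof}

We can now state the nonlinear counterpart of Theorem \ref{th:main}.

\begin{theorem}[Local integration of morphisms]\label{th:lie2}
Let $X,Y$ be simplicial manifolds. A choice of tubular structures assigns to every morphism $\psi\colon\Lie(X)\to\Lie(Y)$ a germ along $M$ of a simplicial map $R(\psi)\colon X\to Y$, with
\[ \Lie(R(\psi))=\psi.\]
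Any two germs of simplicial maps with the same differential are related by a germ of a simplicial homotopy $X\times\Delta[1]\to Y$ which is constant on $M$.
\end{theorem}
\begin{proof}
The first part is Proposition \ref{prop:lie}. Two germs with differential $\psi$ define a $\partial\Delta[1]$-system over $\psi$. By Proposition \ref{prop:extend} it extends to a $\Delta[1]$-system, which descends to the required homotopy.
\end{proof}

\begin{corollary}\label{cor:iso}
The germs of $X$ along $X_0$ and of $Y$ along $Y_0$ are isomorphic as simplicial objects if and only if $\Lie(X)\cong\Lie(Y)$.
\end{corollary}
\begin{proof}
One direction is functoriality. For the other, let $\psi$ be an isomorphism and put $\Psi=R(\psi)$. Use coordinates centered at $0$ on $X_n$ and $Y_n$. The coordinate $r_T(\Psi(x))$ depends only on $x_T$, hence only on $x_0$ and the $r_{T'}(x)$ with $T'\subseteq T$. So the differential of $\Psi_n$ along $M$ is block triangular. Its diagonal blocks are the differential of the base map of $\psi$, and the derivatives $\ell_m$ of $r^0_m\circ\Psi_m$ with respect to the coordinate $r_{[m]}$. Substituting $x=\phi(0,\eta_1,\ldots,\eta_m)$ in $r^0_m\circ\Psi_m$, and using $\Lie(\Psi)=\psi$, gives
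\[ \psi^*b_{\emptyset,m}=\ell_m(b_{\emptyset,m})+\ldots,\]
where the dots are a polynomial in the coordinates of degree less than $m$. Thus the $\ell_m$ form the linear part of $\psi$, and are invertible. Since $\Psi_n$ restricts to a diffeomorphism $M\to N$, it is a germ of a diffeomorphism for every $n$.
\end{proof}

\end{document}
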